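# Higher-order recurrence analysis of the Portevin-Le Chatelier crossover

Claude

*Autonomous unpublished manuscript*

**Abstract**

The crossover from chaos to self organized criticality in the Portevin-Le Chatelier (PLC) effect has been detected empirically from a dip in the recurrence rate. We give a recurrence detector with proved error bounds, based on the determinism DET$_k$ of states visited $k$ times. Its false alarm probability is controlled at every record length, for avalanche sequences of bounded predictability with arbitrary memory and nonstationarity. For randomly interrupted chaotic maps with $M$ resolvable states, it needs of order $M^{1-1/k^*}$ stress drops, where $k^*$ is given explicitly, and no method can succeed with a smaller order. As the crossover is approached, the exponent passes through the steps $1/2, 2/3, 3/4,\dots$ We also construct records on opposite sides of the crossover that have the same limiting recurrence rate and diagonal line statistics, but which DET$_k$ separates. The study is theoretical.

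**Introduction**

The PLC effect is the jerky flow of alloys in which diffusing solutes repeatedly pin moving dislocations. Under a constant imposed strain rate it produces a long sequence of stress drops. Hopping (type B) deformation bands occur at intermediate strain rates, and propagating (type A) bands at high strain rates. A review is given in Ref. [1].

The two types have different dynamics. Type B serrations show low dimensional chaos, whereas type A serrations have the power law statistics of self organized criticality (SOC) [2]. The crossover between them is accompanied by a broadening of the multifractal spectrum [3] and has been reproduced in a dislocation model [4]. Sarkar, Webber, Barat and Mukherjee [5] applied Recurrence Quantification Analysis (RQA) to Al-2.5%Mg. They found that the recurrence rate (REC) dips in the crossover region, while the ratio of determinism to recurrence rate (DET/REC) jumps. They left the explanation open.

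These signatures come with no bound on the probability of a false detection, and no statement of how many drops are needed. Strong laws [6] and bootstrap confidence bounds [7] have since been developed for RQA. However, a change in an RQA variable need not be a change in determinism, and a high DET does not establish determinism [8]. On the length of the record, Eckmann and Ruelle [9] argued that estimating a dimension requires roughly the square root of the number of resolvable states. Gagie [10] proved such a bound for distinguishing a deterministic source from uniform independent noise. The PLC problem differs in two ways. Avalanches need not be independent, and in the crossover region the deterministic law holds only part of the time.

The closest methods come from entropy estimation. For independent samples on $M$ symbols, Acharya et al. [11] showed that estimating the Rényi entropy of a prescribed integer order $k\ge2$ takes of order $M^{1-1/k}$ samples, and that counting $k$-fold coincidences attains this. Woo et al. [12] used such counts to estimate the min-entropy of dependent sources. In our problem no order is prescribed. It is selected by the distance from the crossover, and the lower bound has to hold against every test.

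In this work we formulate the crossover as a testing problem, construct a recurrence test for it, and determine the optimal record length up to a constant factor. To our knowledge, this record length law and the indistinguishability result for RQA given below are new.

**Model details**

We index the data by stress drops, so that the sampling period of the machine does not enter the definitions. The drop sizes are digitized into $L=Kb$ levels, grouped into $K\ge2$ classes of $b$ consecutive levels. The level of drop $t$ is

$$X_t=bY_t+U_t,\qquad Y_t\in\{0,\dots,K-1\},\quad U_t\in\{0,\dots,b-1\}.$$

The state before the drop is the delay vector $Z_t=(X_{t-d},\dots,X_{t-1})$, which takes $M=L^d$ possible values. A record of length $N$ consists of $Z_1$ and $X_1,\dots,X_N$. We write $\mathcal F_t$ for the history up to drop $t$. The classes should have about equal weight, and can be fixed from a preliminary stretch of the test.

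*Type A.* Fix $q$ with $1/K\le q<1$. A process belongs to $\mathcal A(q)$ if

$$\Pr(Y_t=y\mid\mathcal F_{t-1})\le q\qquad\text{for all }t\ge1\text{ and all }y. \tag{1}$$

This is the condition of Chor and Goldreich [13] for a weakly random source. It allows long memory and drift due to strain hardening.

For example, let the conditional density of the next drop be proportional to $m_t(s)s^{-\tau}$ between two cutoffs. Here $m_t$ may depend on the whole past, subject to $1\le m_t\le\kappa$. If the classes have equal weight under the pure power law, then (1) holds with $q=\kappa/(\kappa+K-1)$.

*Type B.* Let $\pi$ be a probability vector with $K$ entries. A process belongs to $\mathcal B(\pi)$ if each state $c$ has a permutation $\sigma_c$ of the classes such that, given $\mathcal F_{t-1}$ with $Z_t=c$,

$$\Pr(Y_t=y\mid \mathcal F_{t-1})=\pi_{\sigma_c(y)},$$

and $U_t$ is uniform and independent of $Y_t$. The permutations are unknown, and $Z_1$ has any law. The state predicts the next class with probability $\max\pi$.

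*The crossover.* In the main example, the next class equals $f(Z_t)$, for an unknown map $f$, with probability $\theta$. Otherwise the drop is an avalanche of uniformly random class. Then

$$\pi(\theta)=(p,e,\dots,e),\qquad p=\theta+\frac{1-\theta}{K},\qquad e=\frac{1-\theta}{K}. \tag{2}$$

For $\theta=1$ and $b\ge2$ this is digitized deterministic chaos. Indeed, take the expanding map $x_t=(f(Z_t)+\{Lx_{t-d}\})/K$, with $X_t=\lfloor Lx_t\rfloor$ and independent uniform initial values on $[0,1)$. Each step reads one fresh base-$b$ digit of the initial data as $U_t$.

The deterministic fraction $\theta$ represents the effect of the strain rate and falls towards the type A side. The process (2) enters $\mathcal A(q)$ when $p\le q$, that is, at

$$\theta_c=\frac{Kq-1}{K-1}. \tag{3}$$

**Recurrence Analysis**

A recurrence plot [14] marks the pairs of times at which two states are close. REC is the density of these points, and DET is the fraction of them that lie on diagonal lines [15]. Asking whether close states have close successors is a classical test of determinism [16,17]. Coincidences of more than two trajectories appear in the generalized correlation integrals [18]. We combine the two ideas.

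Choose an order $k\ge2$ and a gap $g\ge1$. Use the samples $(z_i,y_i)=(Z_{ig},Y_{ig})$ for $i\le n=\lfloor N/g\rfloor$. A set of indices $i_1<\dots<i_k$ is a *trial* if

$$z_{i_1}=\dots=z_{i_k}\quad\text{and}\quad y_{i_1}=\dots=y_{i_{k-1}}.$$

A trial is a *hit* if $y_{i_k}$ also has this common value. With $T$ trials and $H$ hits, define

$$\mathrm{DET}_k=H/T .$$

Thus DET$_2$ measures how often a recurrence is continued by the next drop. DET$_k$ measures how often a trajectory follows $k-1$ earlier ones that agreed with each other.

The counts can be found in one pass. Suppose that, among earlier samples, the state $z_i$ was followed $m_y$ times by class $y$. The numbers of trials and hits ending at $i$ are

$$w_i=\sum_y\binom{m_y}{k-1},\qquad h_i=\binom{m_{y_i}}{k-1}.$$

Put $V=\sum_i w_i^2$. For $0<\alpha<1$ define

$$\hat q=\mathrm{DET}_k-\frac{G(V)}{T},\qquad G(V)=\sqrt{V\ln\frac{(2+\log_2V)^2}{\alpha}}, \tag{4}$$

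with $\hat q=0$ if $T=0$. The record is *flagged* as type B if $\hat q>q$.

The *combined test* evaluates (4) for every $k$ and $g$, with $\alpha$ replaced by $\alpha/[k(k-1)g(g+1)]$, and flags the record if any of these tests does. The individual levels sum to $\alpha$. The test needs no knowledge of the map, of $\pi$, or of a mixing time.

**Results and Discussions**

We first bound the false alarm probability. The proof uses the stitching method for martingale bounds [19].

**Theorem 1.** *For every process in $\mathcal A(q)$, the probability that $\hat q>q$ at some record length is at most $\alpha$. The same bound holds for a flag by the combined test.*

*Proof.* The weight $w_i$ is determined by $\mathcal F_{ig-1}$. We have $0\le h_i\le w_i$, and (1) gives $E(h_i\mid\mathcal F_{ig-1})\le qw_i$. Put $S=H-qT$. Hoeffding's lemma shows that, for each $\lambda>0$, the quantity $\exp(\lambda S-\lambda^2V/8)$ is a positive supermartingale in $n$ starting at 1. By Ville's maximal inequality,

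$$\Pr\left(S\ge\frac{\lambda V}{8}+\frac a\lambda\ \text{ for some } n\right)\le \exp(-a).$$

Apply this for $j=0,1,\dots$ with $a_j=\ln[(j+1)(j+2)/\alpha]$ and $\lambda_j=(8a_j/2^{j+1})^{1/2}$. The exceptional probabilities sum to $\alpha$. Outside these events, whenever $T\ge1$, take $j=\lfloor\log_2V\rfloor$. Then

$$S<\frac{\lambda_j2^{j+1}}8+\frac{a_j}{\lambda_j}=\sqrt{2^ja_j}\le G(V),$$

so $\hat q<q$. A union bound covers the combined test. ∎

Thus $\hat q$ is a lower confidence bound on the predictability of the drops. In a scan over $J$ strain rates at level $\alpha/J$, with probability at least $1-\alpha$ no type A record is flagged.

We next prove detection for general mixing dynamics, not only for $\mathcal B(\pi)$. Suppose there are a distribution $\mu$ on the states and distributions $\pi_c$ on the classes such that, for all $i$, $c$ and $y$,

$$(1-\psi)\mu(c)\pi_c(y)\le\Pr(z_i=c,\ y_i=y\mid\text{earlier samples})\le(1+\psi)\mu(c)\pi_c(y). \tag{5}$$

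Define

$$Q_k=\sum_c\mu(c)^k,\qquad \Delta_k=\frac1{Q_k}\sum_c\mu(c)^k\sum_y\pi_c(y)^{k-1}\,[\pi_c(y)-q].$$

**Theorem 2.** *Given $k\ge2$ and $\alpha,\beta,\delta\in(0,1)$, there are $\psi_0>0$ and $C$, depending only on these numbers, with the following property. If (5) holds with $\psi\le\psi_0$, if $\Delta_k\ge\delta$, and if $nQ_k^{1/k}\ge C$, then $\Pr(\hat q>q)\ge1-\beta$.*

*Proof.* Write $Q=Q_k$, $\Delta=\Delta_k$, $x=nQ^{1/k}$ and $R=\binom nkQ$. Take $x\ge k$. Then $n\ge k$ and $R\ge(x/k)^k$.

For a set $I$ of $k$ indices, let $\chi_I$ indicate that its states all coincide, and put

$$\phi_I=\mathbf 1(I\text{ is a hit})-q\,\mathbf 1(I\text{ is a trial}).$$

Then $S=\sum_I\phi_I$ and $|\phi_I|\le\chi_I$. For independent samples of law $\mu(c)\pi_c(y)$, the means of $\phi_I$ and $\chi_I$ would be $\Delta Q$ and $Q$. In particular $|\Delta|\le1$.

Let $\eta=(1+\psi)^{2k}-1$, and take $\psi_0$ small enough that $\eta\le1$. Successive conditioning in (5) shows that the joint probabilities of any $2k$ or fewer samples are within a factor $1\pm\eta$ of their independent values. For disjoint $I$ and $J$ it follows that

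$$|E\phi_I-\Delta Q|\le\eta Q,\qquad |E\phi_I\phi_J-\Delta^2Q^2|\le\eta Q^2,$$

and hence $E[(\phi_I-\Delta Q)(\phi_J-\Delta Q)]\le3\eta Q^2$.

Now let $I$ and $J$ overlap, with $|I\cup J|=s$ and $k\le s\le2k-1$. Then $E\chi_I\chi_J\le2Q_s$. The Cauchy-Schwarz inequality gives $Q^2\le Q_{2k-1}\le Q_s$. Therefore

$$E[(\phi_I-\Delta Q)(\phi_J-\Delta Q)]\le E[(\chi_I+Q)(\chi_J+Q)]\le7Q_s .$$

There are at most $4^sn^s$ such ordered pairs. Also $n^sQ_s\le x^s$, because $Q_s^{1/s}\le Q_k^{1/k}$. Finally, $V$ counts the ordered pairs of trials with the same last index, and all these pairs overlap. Summing over $s$ gives

$$E(S-\Delta R)^2\le3\eta R^2+7\cdot16^kx^{2k-1},\qquad EV\le2\cdot16^kx^{2k-1}.$$

By Chebyshev's inequality,

$$\Pr(S<\delta R/2)\le\frac4{\delta^2}\left(3\eta+\frac{7\cdot16^kk^{2k}}x\right),$$

which is at most $\beta/2$ for small $\psi_0$ and large $C$. By Markov's inequality, $V\le4\cdot16^kx^{2k-1}/\beta$ except with probability $\beta/2$.

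On the intersection of the two good events, $S\ge\delta(x/k)^k/2$, whereas $G(V)=O(x^{k-1/2}\sqrt{\ln\ln x})$. For large $C$ we obtain $S>G(V)$, which is the same as $\hat q>q$. ∎

Any uniform excess of predictability makes $\Delta_k$ positive for some $k$. Suppose that every $\pi_c$ has an entry of at least $p>q$. That entry contributes at least $p^{k-1}(p-q)$. Any other entry $u$ contributes at least $-uq^{k-1}$. Hence

$$\Delta_k\ge p^{k-1}(p-q)-(1-p)q^{k-1},$$

which is positive for large $k$.

If $Q_k$ scales with the cell size $\varepsilon$ as $\varepsilon^{(k-1)D_k}$, where $D_k$ is the generalized dimension, Theorem 2 requires $n$ of order $\varepsilon^{-(1-1/k)D_k}$. For $k=2$ this is the Eckmann-Ruelle length.

We now come to the main result. For a probability vector $\pi$ with positive entries, put

$$P_k=\sum_y\pi_y^k,\qquad \rho_k=\frac{P_k}{P_{k-1}}\quad(k\ge1).$$

For $k\ge2$, $\rho_k$ is the ratio of the hit probability to the trial probability for well separated samples from $\mathcal B(\pi)$. We have $\rho_1=1/K$. The sequence $\rho_k$ is nondecreasing by the Cauchy-Schwarz inequality, and it tends to $\max\pi$. If $\max\pi>q$, we can therefore define

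$$k^*=\min\{k:\rho_k>q\}\ \ge2. \tag{6}$$

**Theorem 3.** *Fix $K$, $d$, $q$, a vector $\pi$ with positive entries and $\max\pi>q$, and $\alpha,\beta>0$ with $\alpha+\beta<1$. There are constants $C_1,C_2>0$, independent of $b$ and hence of $M$, such that:*

*(a) If $N\ge C_2M^{1-1/k^*}$, the combined test flags every process in $\mathcal B(\pi)$ with probability at least $1-\beta$.*

*(b) If $N\le C_1M^{1-1/k^*}$, every test with false alarm probability at most $\alpha$ on $\mathcal A(q)$ flags some process in $\mathcal B(\pi)$ with probability less than $1-\beta$.*

*More precisely, for every $N$ and every such test, some process in $\mathcal B(\pi)$ is flagged with probability at most*

$$\alpha+dN\omega+\frac{N^{k^*}\omega^{k^*-1}}{k^*!},\qquad\omega=\frac{(Kq)^d}{M}. \tag{7}$$

*Proof of (a).* Write $k=k^*$. The states form a Markov chain, with kernel $\Pi$. Put $\lambda=(K\min\pi)^d$. Every entry of $\Pi^d$ lies between $\lambda/M$ and $K^d/M$.

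By Doeblin's theorem there is a stationary law $\mu\ge\lambda/M$, and each row of $\Pi^{jd}$ is within total variation distance $(1-\lambda)^j$ of $\mu$. Applying $\Pi^d$ once more gives

$$|\Pi^{(j+1)d}(c,c')-\mu(c')|\le(1-\lambda)^j\frac{K^d}M\le\frac{(1-\lambda)^jK^d}{\lambda}\,\mu(c').$$

The history $\mathcal F_{(i-1)g}$ fixes the state $g-1$ steps before $z_i$. Hence, for $g=(j+1)d+1$, condition (5) holds with $\psi=(1-\lambda)^jK^d/\lambda$. This can be made as small as needed with a gap independent of $b$ and of the permutations.

Moreover $\Delta_k=P_k-qP_{k-1}>0$, and $Q_k\ge M^{1-k}$ by convexity. Theorem 2, applied at the level assigned to this pair $(k,g)$, proves (a).

*Proof of (b).* Again write $k=k^*$. We construct a type A process that imitates a random member of $\mathcal B(\pi)$ exactly until some state is visited $k$ times.

Choose the permutations $\sigma_c$ independently and uniformly, and choose $Z_1$ uniformly. Let $\overline{\Pr}$ be the resulting law of the record. The likelihood factorizes over the states, so the permutations remain independent given the history. Suppose that the current state $c$ has been followed $m_y$ times by class $y$. The conditional weight of $\sigma_c$ is then proportional to $\prod_y\pi_{\sigma_c(y)}^{m_y}$.

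Fix $y$ and write $\ell=m_y$. The conditional probability that $\sigma_c(y)=i$ is proportional to $\pi_i^\ell W_i$, where

$$W_i=\sum_{\sigma:\,\sigma(y)=i}\ \prod_{y'\ne y}\pi_{\sigma(y')}^{m_{y'}} .$$

If $\pi_i\ge\pi_j$, then $W_i\le W_j$. To see this, exchange the values $i$ and $j$ in $\sigma$. This maps the terms of $W_i$ bijectively to those of $W_j$ and decreases none of them. Consequently

$$\sum_{i,j}\pi_i^\ell\pi_j^\ell(\pi_i-\pi_j)(W_i-W_j)\le0 .$$

Expanding this sum gives

$$\overline{\Pr}(Y_t=y\mid\mathcal F_{t-1})=\frac{\sum_i\pi_i^{\ell+1}W_i}{\sum_i\pi_i^\ell W_i}\le\frac{P_{\ell+1}}{P_\ell}=\rho_{\ell+1}. \tag{8}$$

Let $\nu$ be the first time $t$ at which $Z_t$ has already occurred $k-1$ times among $Z_1,\dots,Z_{t-1}$. The event $\{\nu\le t\}$ is determined by $\mathcal F_{t-1}$. For $t<\nu$ we have $\ell\le k-2$, so (8) is at most $\rho_{k-1}\le q$.

Define a law $\Pr_A$ that has the same initial state and conditional probabilities as $\overline{\Pr}$ for $t<\nu$, and produces uniform levels from time $\nu$ on. It belongs to $\mathcal A(q)$. The two laws give the same probability to every record with $\nu>N$. Hence any admissible test, randomized or not, flags under $\overline{\Pr}$ with probability at most $\alpha+\Pr_A(\nu\le N)$. This is an average over the permutations, so the bound holds for at least one choice of them.

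It remains to bound $\Pr_A(\nu\le N)$. Under $\Pr_A$ every level, including those in $Z_1$, has conditional probability at most $q/b$ given the earlier levels. If $\nu\le N$, one of two things happens.

1. Two equal states occur fewer than $d$ steps apart. There are at most $dN$ such pairs of times. Each equality forces $d$ levels to repeat specified earlier levels, and so has probability at most $(q/b)^d=\omega$.
2. There are $k$ equal states, at times at least $d$ apart. Their windows are disjoint, so $d(k-1)$ levels are forced. Each of the at most $N^k/k!$ sets of times has probability at most $\omega^{k-1}$.

This proves (7). For $N\le C_1M^{1-1/k}$, the last two terms of (7) total at most $C_1d(Kq)^d+C_1^k(Kq)^{d(k-1)}$. This is less than $1-\alpha-\beta$ for small $C_1$. ∎

Against uniform independent avalanches, $q=1/K$, we always have $k^*=2$. The higher exponents are caused by the memory allowed in the type A regime.

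We now apply Theorem 3 to the crossover (2), with $q>1/K$. Direct substitution gives

$$\rho_k-\frac1K=\theta\left(v_k-\frac1K\right),\qquad v_k=\frac{p^{k-1}}{p^{k-1}+(K-1)e^{k-1}}. \tag{9}$$

For $k\ge2$ and $0<\theta<1$, the weight $v_k$ exceeds $1/K$ and increases strictly with both $\theta$ and $k$. So $\rho_k=q$ has a unique root $\theta_k$, and these roots decrease strictly with $k$. Since $v_2=p$, Eq. (9) gives $\theta_2^2(1-1/K)=q-1/K$, that is,

$$\theta_2=\sqrt{\theta_c}. \tag{10}$$

For general $k$, Eqs. (3) and (9) give $\theta_k-\theta_c=\theta_k(1-v_k)K/(K-1)$, with $v_k$ evaluated at $\theta_k$. There $p>q$, and $1-v_k\le(K-1)(e/p)^{k-1}$. Hence

$$0<\theta_k-\theta_c\le K\left[\frac{1-q}{(K-1)q}\right]^{k-1}, \tag{11}$$

where the bracket is smaller than 1.

The optimal record length is therefore of order $M^{1/2}$ for $\theta_2<\theta<1$, and of order $M^{1-1/k}$ for $\theta_k<\theta\le\theta_{k-1}$, $k\ge3$. Table 1 gives the first steps.

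Table 1. Roots of $\rho_k=q$ for $K=13$ and $q=1/4$, which corresponds to $\kappa=4$. The crossover is at $\theta_c=0.1875$.

| Order $k$ | Detects $\theta$ above | Order of record length |
|---|---|---|
| 2 | 0.433 | $M^{1/2}$ |
| 3 | 0.265 | $M^{2/3}$ |
| 4 | 0.214 | $M^{3/4}$ |

This also determines how closely the crossover can be approached. Let $N$ grow as $M^\gamma$, with $1-1/k<\gamma<1-1/(k+1)$. As $M\to\infty$, the combined test detects every fixed $\theta\in(\theta_k,1)$ with probability tending to 1. For $\theta\le\theta_k$, the worst case detection probability of any test is at most $\alpha+o(1)$. By (11), the unresolved interval shrinks geometrically with $k$.

We next show that the indicators of Ref. [5] cannot reach this resolution, even with unlimited data. We use distinct distributions that have the same distribution of differences, known as homometric distributions [20]. A *difference set* modulo $K$ is a set $\Gamma$ in which every nonzero residue occurs equally often as a difference. An example is $\{0,1,3,9\}$ modulo 13.

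**Theorem 4.** *In each of the following cases there are two stationary processes, one in $\mathcal A(q)$ and one in $\mathcal B(\pi)$ with $\max\pi>q$, with these properties. For every embedding dimension, delay, norm and threshold, they have almost surely the same limiting REC and the same limiting density of diagonal lines of each length. In particular they have the same DET and DET/REC. Nevertheless, the combined test flags the second process with probability tending to 1 as $N\to\infty$.*

*(a) There is a difference set $\Gamma$ modulo $K$ of size $r$, with $1<r<K$; $q=1/r$; $K$ divides $b$; and $\pi=\pi(\theta)$ for any $\theta_c<\theta\le\sqrt{\theta_c}$. Levels are compared by their distance modulo $L$, which includes exact matching as the smallest threshold.*

*(b) $K\ge3$, $q=4/9$, and the nonzero entries of $\pi$ are $(2,5,2)/9$. Levels are compared by their ordinary distance.*

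*Proof.* Take $d=1$. Let the $U_t$ be independent and uniform, let $\xi_t$ be an independent sequence of independent, identically distributed variables, and put

$$Y_t=F(U_{t-1})+\xi_t .$$

In case (a), $F(U)=U$ and the sum is taken modulo $K$. With $\xi_t=0$ this is the digitized chaotic map $x\mapsto bx \bmod 1$. In case (b), $F$ is any map into $\{0,\dots,K-3\}$ and $\xi_t\in\{0,1,2\}$. Given the past, $Y_t$ has a shifted copy of the law of $\xi_t$.

The occurrence of a finite pattern along a diagonal at position $(i,j)$ depends on two finite words of the record, one near $i$ and one near $j$. Its frequency is thus, up to boundary terms, a finite sum of products of word frequencies. By the ergodic theorem it converges to the probability of the pattern for two independent copies $X$ and $X'$ of the process.

That probability depends only on the law of $X-X'$, taken modulo $L$ in case (a). By construction, this law depends on $\xi$ only through the law of $\xi-\xi'$, taken modulo $K$ in case (a). It suffices to find two laws of $\xi$ with the same difference law.

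In case (a), let $u$ and $u_\Gamma$ be uniform on all residues and on $\Gamma$, and let $\delta_0$ be the unit mass at zero. The difference law of $u_\Gamma$ has mass $q$ at zero and is constant elsewhere. By (3) it equals $\theta_c\delta_0+(1-\theta_c)u$. With $a=\theta/\sqrt{\theta_c}\le1$, the two laws

$$\theta\delta_0+(1-\theta)u\qquad\text{and}\qquad au_\Gamma+(1-a)u$$

therefore have the same difference law, $\theta^2\delta_0+(1-\theta^2)u$. The first is $\pi(\theta)$. The second has all entries at most $q$.

In case (b), the laws $(2,5,2)/9$ and $(4,4,1)/9$ both have the difference law $(4,20,33,20,4)/81$. The second has all entries at most $4/9$.

Finally, samples taken with $g=2$ are independent, so (5) holds with $\psi=0$. For the type B process, $\Delta_k=P_k-qP_{k-1}$ is positive for some $k$. In case (b) $k=3$ suffices, since $P_3/P_2=47/99>4/9$. Theorem 2 completes the proof. ∎

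For the parameters of Table 1, case (a) covers the whole interval $0.1875<\theta\le\sqrt3/4\approx0.433$. At its upper end, a record whose next class is predictable about 48% of the time has the same diagonal line statistics as one predictable at most 25% of the time. The two records also have the same limiting histogram, since $X_t$ is uniform in both. The gap between the two predictabilities is the known range of the largest probability at a fixed coincidence probability [12].

A dip in REC can arise for a simpler reason. Divide the delay vectors of any record into two groups, such as type B and type A episodes, with fractions $\theta$ and $1-\theta$. Let $R_{BB}$, $R_{AB}$ and $R_{AA}$ be the recurrence densities in the corresponding blocks of the plot. Counting pairs gives

$$\mathrm{REC}=\theta^2R_{BB}+2\theta(1-\theta)R_{AB}+(1-\theta)^2R_{AA}.$$

If the three densities stay fixed, this has a strict interior minimum exactly when $R_{AB}<\min(R_{AA},R_{BB})$. If DET also stays fixed, DET/REC peaks at the same point. The condition holds, for instance, for two episodes of independent random values whose ranges are separated by more than the threshold. The dip can therefore reflect the coexistence of two serration patterns, with no change in determinism. This is a possible explanation of the observation in Ref. [5]; we have not tested it on those data.

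The scope of the results is as follows. That a real type A record satisfies (1) for a chosen $q$ is a modelling hypothesis, and a flag is a rejection of that hypothesis. A flag certifies predictability, not a positive Lyapunov exponent. The lower bound covers all methods that use the digitized drop sizes, but not those that add other measurements. The constants in Theorem 3 are not optimized. A tensile test provides hundreds to thousands of drops [1], so only low orders and coarse states are likely to be useful, although Theorem 1 holds at every length.

**Conclusions**

We have given a recurrence test for the PLC crossover whose false alarm probability is controlled without assuming stationarity or independence of the avalanches. For interrupted chaotic maps its record length, $M^{1-1/k^*}$, is optimal up to a constant factor. In explicit examples, REC and the diagonal line measures cannot certify a deterministic fraction below $\sqrt{\theta_c}$, however long the record. Higher-order recurrences detect every fraction above the crossover value $\theta_c$.
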